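\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pup}{p^\uparrow}
\newcommand{\pdown}{p^\downarrow}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Limit theorems for multilayer random walks]
{A necessary and sufficient condition for \\ limit theorems in multilayer random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
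We determine when a multilayer random walk has a scaling limit. The level of the walker follows an arbitrary recurrent birth--death chain, and each layer has an arbitrary speed and time scale, subject only to a finite mean return time to the ground layer. These data define one monotone function $\Phi$. If $\Phi$ is regularly varying, the walk converges to a Brownian motion or a stable process, for every centered step law with finite variance. Our main result is the converse for all step laws of Lee--Yang type, which include Gaussian steps, nearest-neighbor steps and uniform laws on spheres and balls. In particular, for such steps and a uniform downward drift, no choice of speeds produces a non-Gaussian limit. Some hypothesis on the step law is indispensable: for exponentially growing speeds we construct a smooth step law with exponential tails for which a stable limit theorem does hold.
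\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A particle whose velocity is modulated by an internal state can diffuse anomalously even if each of its moves, given the state, has light tails. This mechanism is studied in kinetic theory \cite{jko, ft}, and Bianchi, Lenci and P\`ene \cite{blp} used it to model travel on a hierarchical transportation network. Their \emph{multilayer random walk} lives on a stack of copies of $\R^d$ indexed by $\N=\{0,1,\ldots\}$. On layer $\ell$ the walker draws a centered vector $\xi$ and flies along it at speed $U_\ell$ for a time $\sigma_\ell|\xi|$. Between two flights it may move one layer up or down.

Two results are proved in \cite{blp}, for level transitions with a constant downward drift. When the flights have finite variance in equilibrium, the walk obeys an invariance principle. When $U_\ell=\Lambda^\ell$, $\sigma_\ell=1$, $\xi$ is Gaussian and that variance is infinite, the walk has a natural scale $n^{1/\alpha}$, but it is conjectured to have no limit law on this scale. The conjecture is verified there by computer for a list of parameters. These results raise a general question: for which networks is there a limit theorem, and does the answer depend on the network alone?

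We answer this question for arbitrary speeds, time scales and nearest-neighbor level transitions, provided that the mean return time to the ground layer is finite. Place each level at its electrical resistance from level $0$, and let $\Phi(x)$ be the variance contributed, during one excursion, by the levels lying within distance $x$. Our results are the following.
\begin{enumerate}
\item If $\Phi$ is regularly varying with index $\rho$, the walk divided by $\sqrt{n\Phi(n)}$ converges to a stable process of index $2/(1+\rho)$, whatever the law of $\xi$.
\item\label{r2} If $\xi$ is of Lee--Yang type, meaning essentially that its characteristic function has only real zeros, this condition is also necessary. When it fails, no centering and scaling gives a nondegenerate limit. Under a uniform downward drift, it follows that the limit is Gaussian or does not exist.
\item\label{r3} Result (\ref{r2}) is false for general $\xi$. For every one of the exponential networks of \cite{blp}, an explicit smooth step law yields convergence to an $\alpha$-stable process.
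\end{enumerate}
The conjecture of \cite{blp} is a special case of (\ref{r2}). By (\ref{r3}), the phenomenon it describes is not a property of the network alone.

The closest earlier result concerns continuous time. For a birth--death process with exponential holding times, a positive additive functional is described by a Krein string, and Kasahara \cite{kas} showed that regular variation of the string is equivalent to that of its spectral function. We use his theorem. It does not cover (\ref{r2}), because here the spectral parameter enters nonlinearly, through the reciprocal of the characteristic function of $\xi$. Result (\ref{r3}) shows that this nonlinearity can change the answer. Sufficient conditions for stable limits in related settings are given in \cite{jko, ft, bet}, and estimates for functionals of chains with asymptotically zero drift in \cite{hmw}. Non-convergence caused by a lattice of scales was proved in \cite{bfgh} for strongly biased walks on Galton--Watson trees.

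The new ingredient is a rigidity argument. If a stable limit holds and a single flight remains macroscopic, the Lee--Yang property produces a nonzero bounded holomorphic function in a half-plane which decays exponentially along the boundary. No such function exists. The use of the Phragm\'en--Lindel\"of principle here is akin to its use in inverse spectral theory \cite{ben}. The example in (\ref{r3}) is suggested by the representation of stable processes as traces of Bessel-type diffusions \cite{mo}.

\medskip

Section \ref{sec-setup} contains the definitions and statements. Section \ref{sec-suff} proves the limit theorem, Section \ref{sec-nec} proves its converse, and Section \ref{sec-ex} constructs the exceptional step law.

\section{Setup and main results}
\label{sec-setup}

Let $(\xi_k)_{k\in\N}$ be i.i.d.\ copies of a centered vector $\xi\in\R^d$ with finite, positive-definite covariance matrix $\Sigma$ and $\P(\xi=0)=0$. Let $L=(L_k)_{k\in\N}$ be an independent, irreducible, recurrent Markov chain on $\N$, with any initial law. From $\ell$ it jumps to $\ell+1$ with probability $\pup_\ell$, jumps to $\ell-1$ with probability $\pdown_\ell$ (where $\pdown_0=0$), and stays put otherwise. We write $P$ for its transition operator and $E_\ell$ for the expectation when $L_0=\ell$.

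Fix positive numbers $U_\ell,\sigma_\ell$; no monotonicity is required. Set
\begin{equation}
 M_n:=\sum_{k=0}^{n-1}U_{L_k}\sigma_{L_k}\xi_k,\qquad
 \mathcal T(n):=\sum_{k=0}^{n-1}\sigma_{L_k}|\xi_k| .
\end{equation}
The horizontal position $(W_t)_{t\ge0}$ of the walker is defined by $W_{\mathcal T(n)}=M_n$ and linear interpolation.

The reversible measure $\pi$ and the scale function $s$ of $L$ are given by
\begin{equation}
 \pi_0=1,\quad \pi_{\ell+1}\pdown_{\ell+1}=\pi_\ell\pup_\ell,\qquad
 s_0=0,\quad s_{\ell+1}-s_\ell=\frac1{\pi_\ell\pup_\ell}.
\end{equation}
Recurrence means that $s_\ell\to\infty$. Since $s_\ell\ge s_\ell-s_{\ell-1}=1/(\pi_\ell\pdown_\ell)$,
\begin{equation}\label{pis}
 \pi_\ell s_\ell\ge1\qquad(\ell\ge1).
\end{equation}
Throughout the paper we assume that the mean duration of an excursion from level $0$ is finite:
\begin{equation}\label{hyp}
 m:=\E|\xi|\,\sum_{\ell\ge0}\pi_\ell\sigma_\ell<\infty .
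\end{equation}
This holds in all the cases treated in \cite{blp}. The function that governs the asymptotics is
\begin{equation}
 \Phi(x):=\sum_{\ell:\,s_\ell\le x}\pi_\ell f_\ell,\qquad f_\ell:=U_\ell^2\sigma_\ell^2 .
\end{equation}
It is \emph{regularly varying} with index $\rho\in[0,\infty)$ if $\Phi(xy)/\Phi(x)\to y^\rho$ as $x\to\infty$, for all $y>0$. Put $C_a:=(a(1-a))^a\,\Gamma(1-a)/\Gamma(1+a)$ for $0<a<1$, and $C_1:=1$.

\begin{theorem}[Convergence]\label{th-suff}
Suppose that $\Phi$ is regularly varying with index $\rho$. Set $\alpha:=2/(1+\rho)$ and $b_n:=\sqrt{n\Phi(n)}$. Then, for every step law, $(W_{nt}/b_n)_{t\ge0}$ converges in finite-dimensional distributions to the $\alpha$-stable L\'evy process $\mathcal Y$ with
\begin{equation}
 \E\big[e^{ik\cdot\mathcal Y_t}\big]=\exp\Big(-\frac tm\,C_{\alpha/2}\Big(\frac{k\cdot\Sigma k}{2}\Big)^{\alpha/2}\Big).
\end{equation}
If $\rho=0$, the convergence holds in $C([0,t_0])$ for every $t_0>0$.
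\end{theorem}

The invariance principle \cite[Thm.~2.1]{blp} corresponds to bounded $\Phi$. For the converse we need the following notion.

\begin{definition}\label{def-ly}
The step law is of \emph{Lee--Yang type} if $\xi$ and $-\xi$ have the same law and, for some nonzero $e\in\R^d$,
\begin{equation}\label{defF}
 \E\big[e^{ik\,e\cdot\xi}\big]=F(k^2)\quad(k\in\R),\qquad F(z)=\exp(-\beta z)\prod_j\Big(1-\frac z{z_j}\Big),
\end{equation}
with $\beta\ge0$, $z_j>0$ and $\sum_j1/z_j<\infty$. The product may be empty.
\end{definition}

By a result of Newman \cite{new}, \eqref{defF} holds whenever $e\cdot\xi$ is symmetric and sub-Gaussian and its characteristic function has only real zeros. Examples are all centered Gaussian laws, the uniform law on a centered sphere, ball or cube, and the uniform law on the $2d$ unit vectors of $\mathbb Z^d$ (take $e=(1,\ldots,1)$). A law on $\R^d$ is called \emph{nondegenerate} if no affine hyperplane carries it.

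\begin{theorem}[Converse]\label{th-nec}
Let the step law be of Lee--Yang type. There exist $a(t)\in\R^d$ and $b(t)\to\infty$ such that $(W_t-a(t))/b(t)$ converges in distribution to a nondegenerate law if and only if $\Phi$ is regularly varying.
\end{theorem}

\begin{corollary}[Gaussian or nothing]\label{cor}
Let the step law be of Lee--Yang type, and suppose that $\liminf_\ell\pdown_\ell/\pup_\ell>1$. Then $W_t$ has a nondegenerate limit law, under some centering and scaling, if and only if
\begin{equation}\label{jumps}
 \lim_{\ell\to\infty}\frac{\pi_\ell f_\ell}{\sum_{j\le\ell}\pi_jf_j}=0,
\end{equation}
and the limit is then Gaussian.
\end{corollary}

The \emph{exponential network} of \cite{blp}, with parameters $\Lambda>1$ and $\alpha\in(0,2)$, is given by
\begin{equation}\label{expnet}
 U_\ell=\Lambda^\ell,\quad\sigma_\ell=1,\quad\pup_0=1,\quad
 \pdown_\ell=1-\pup_\ell=\frac{\Lambda^\alpha}{1+\Lambda^\alpha}\quad(\ell\ge1).
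\end{equation}
Here $\pi_\ell f_\ell$ grows like $\Lambda^{(2-\alpha)\ell}$, so \eqref{jumps} fails and no step law of Lee--Yang type admits a limit theorem. Other step laws do.

\begin{theorem}[An exceptional step law]\label{th-ex}
For all $d\ge1$, $\Lambda>1$ and $\alpha\in(0,2)$, there is a rotation-invariant step law, with a smooth density and a finite exponential moment, such that on the network \eqref{expnet} the process $(W_{nt}/n^{1/\alpha})_{t\ge0}$ converges in finite-dimensional distributions to a nondegenerate isotropic $\alpha$-stable L\'evy process.
\end{theorem}

\begin{remark}\label{rk-M}
If $L$ is positive recurrent, all these statements hold, with the same proofs, for the linear interpolation of $(M_n)$ in place of $W$. One replaces $m$ by $\sum_\ell\pi_\ell$, and \eqref{hyp} is not needed. For Gaussian steps this has two consequences. First, in view of the dichotomy \cite[Thm.~2.4]{blp}, Conjecture 5.1 of that paper holds for all $\Lambda$ and $\alpha$. Second, let $V_n:=\sum_{k<n}f_{L_k}$. For standard Gaussian steps in $d=1$ we have $\E[e^{ikM_n}]=\E[e^{-k^2V_n/2}]$. Hence, for any positive recurrent birth--death chain and any $f>0$, the additive functional $V_n$ has a limit law other than $\delta_0$, under some divergent scaling, if and only if $\Phi$ is regularly varying.
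\end{remark}

\begin{remark}
Non-Gaussian limits do occur in Theorem \ref{th-suff} when the drift vanishes at infinity. For $\ell\ge1$ take $\pup_\ell+\pdown_\ell=1$ and $\pdown_\ell/\pup_\ell=(1+1/\ell)^\lambda$, with $\lambda>1$. Let $\sigma_\ell=1$ and $U_\ell=(1+\ell)^\gamma$, with $2\gamma>\lambda-1$. Up to constants, $s_\ell\sim\ell^{\lambda+1}$ and $\pi_\ell\sim\ell^{-\lambda}$, so $\alpha=(\lambda+1)/(\gamma+1)$. We do not treat $W$ when $m=\infty$, and we do not claim that Definition \ref{def-ly} describes all the step laws for which Theorem \ref{th-nec} holds.
\end{remark}

Below, $C$ and $c$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{th-suff}}
\label{sec-suff}

\subsection{Cycles}
As in \cite{blp}, we cut the path at the visits of $L$ to $0$. After an almost surely finite initial stretch, this gives i.i.d.\ cycles. The $i$th cycle has displacement $Y_i$ and duration $T_i$, and $D_i$ is the largest distance it reaches from its starting point. We omit the index for a generic cycle, which starts at $L_0=0$ and ends at $\tau:=\min\{k\ge1:L_k=0\}$. We also set
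\begin{equation}
 Z:=\sum_{k<\tau}f_{L_k},\qquad S_n:=Y_1+\dots+Y_n .
\end{equation}
A cycle visits $\ell$ on average $\pi_\ell$ times, so $\E T=m$. The number $N(t)$ of cycles completed by time $t$ thus satisfies $N(t)/t\to1/m$ almost surely.

\begin{lemma}\label{lem-clock}
\begin{enumerate}
\item[(a)] The family $(W_t-S_{N(t)})_{t\ge0}$ is tight.
\item[(b)] Let $b_n\to\infty$. If $n(1-\E[e^{ik\cdot Y/b_n}])\to\psi(k)$ for all $k$, with $\psi$ continuous, then $(W_{nt}/b_n)_t$ converges in finite-dimensional distributions to the L\'evy process with exponent $\psi/m$.
\item[(c)] Let $\xi$ be symmetric, $e\in\R^d$ and $b(t)\to\infty$. If $e\cdot(W_t-a(t))/b(t)$ has a nonconstant limit in distribution, then $\theta\mapsto1-\E[e^{i\sqrt\theta\,e\cdot Y}]$ is regularly varying at $0$, with index in $(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mean number of cycles starting in a time interval of length $r$ is at most $C(1+r)$. So the probability that the cycle in progress at time $t$ has $D>x$ is at most $C\,\E[(1+T)\mathbf 1_{\{D>x\}}]$. This tends to $0$ as $x\to\infty$, uniformly in $t$.

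(b) By Skorokhod's theorem \cite[Thm.~16.14]{kal}, $(S_{\lfloor nt\rfloor}/b_n)_t$ converges in the $J_1$ topology to the L\'evy process with exponent $\psi$, which has no fixed discontinuities. Combine this with $N(nt)/n\to t/m$ and (a).

(c) We project on $e$ and omit it from the notation. Since $W_t$ is symmetric, $a(t)/b(t)$ converges, so we may take $a(t)=0$. By (a), $S_{N(t)}/b(t)$ has a nonconstant limit. Given the initial stretch and all the durations $T_i$, the $Y_i$ are independent and symmetric, and $N(t)$ is fixed. L\'evy's inequality therefore gives
\[
 \P\big(|S_n|>x,\ N(t)\ge n\big)\le2\,\P\big(|S_{N(t)}|>x\big).
\]
Hence $S_n/b(t)$ is tight for $n=\lfloor t/2m\rfloor$. The characteristic function $g$ of $Y$ then satisfies $g(k/b(t))\ge 2^{-1/n}$ for $k$ in a fixed neighborhood of $0$ and all large $t$. It follows that $S_{j(t)}/b(t)\to0$ in probability whenever $j(t)=o(t)$.

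Choose $j(t)=o(t)$ with $\P(|N(t)-\lfloor t/m\rfloor|>j(t))\to0$. By L\'evy's maximal inequality, $(S_{N(t)}-S_{\lfloor t/m\rfloor})/b(t)\to0$ in probability. So $S_n/b(nm)$ has a nonconstant limit. The symmetric variable $Y$ is thus attracted to a stable law of some index in $(0,2]$, and $1-g$ is regularly varying at $0$ with that index \cite[Thm.~2.6.5]{il}.
\end{proof}

\subsection{The associated string}
Given real numbers $\chi_\ell$ with $|\chi_\ell|\le1$, put
\begin{equation}\label{defu}
 u_0:=1,\qquad u_\ell:=E_\ell\Big[\prod_{k<\tau}\chi_{L_k}\Big]\quad(\ell\ge1),\qquad
 G:=E_0\Big[\prod_{k<\tau}\chi_{L_k}\Big].
\end{equation}
The Markov property gives $G=\chi_0(Pu)_0$ and
\begin{equation}\label{markov}
 u_\ell=\chi_\ell\,(Pu)_\ell\qquad(\ell\ge1).
\end{equation}
Regard $u$ as a piecewise linear function of $s$. Its slope increases by $\pi_j((Pu)_j-u_j)$ at $s_j$, for $j\ge1$, and its initial slope is $(Pu)_0-1$. Therefore, if $\chi_j\ne0$ for all $j<\ell$,
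\begin{equation}\label{volterra}
 u_\ell=1-\frac{1-G}{\chi_0}\,s_\ell+\sum_{j<\ell}(s_\ell-s_j)\,\pi_j\Big(\frac1{\chi_j}-1\Big)u_j .
\end{equation}

By a \emph{string} we mean a nonzero, nondecreasing, right-continuous function $\Phi:[0,\infty)\to[0,\infty)$, with the convention $\Phi(0-)=0$. For $\theta>0$ there is a unique number $K=K_\Phi(\theta)$ such that the solution of
\begin{equation}\label{krein}
 u(x)=1-Kx+\theta\int_{[0,x]}(x-y)\,u(y)\,d\Phi(y)
\end{equation}
is bounded. The function $1/K_\Phi$ is Krein's characteristic function of the string. We use two classical facts, for which see \cite{kas, kw}.
\begin{itemize}
\item (Krein, Kasahara.) Strings $\Phi_n$ converge to a string $\Phi$ at all its continuity points $x>0$ if and only if $K_{\Phi_n}(\theta)\to K_\Phi(\theta)$ for all $\theta>0$.
\item If $\Phi(x)=x^\rho$ with $\rho\ge0$, then $K_\Phi(\theta)=C_a\theta^a$, where $a=1/(1+\rho)$.
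\end{itemize}

Let $K:=K_\Phi$ for our function $\Phi$. With $\chi_\ell=(1+\theta f_\ell)^{-1}$, equation \eqref{volterra} becomes \eqref{krein}. Hence
\begin{equation}
 K(\theta)=(1+\theta f_0)\widetilde K(\theta),\qquad
 \widetilde K(\theta):=1-E_0\Big[\prod_{k<\tau}\frac1{1+\theta f_{L_k}}\Big].
\end{equation}
The product lies between $1-\theta Z$ and $(1+\theta Z)^{-1}$, and is positive. So
\begin{equation}\label{KZ}
 \widetilde K(\theta)\le E_0[1\wedge\theta Z]\le2\widetilde K(\theta).
\end{equation}
For these multipliers $u$ is positive, convex and bounded. Thus $u(y)\ge1-Ky$, and the slope $-K+\theta\int_{[0,x]}u\,d\Phi$ is nonpositive. This shows that
\begin{equation}\label{KPhi}
 xK(\theta)\le\tfrac12\quad\Longrightarrow\quad\theta\,\Phi(x)\le2K(\theta).
\end{equation}
The next lemma is Kasahara's Tauberian theorem. We recall how it follows from the two facts above.

\begin{lemma}\label{lem-kas}
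Let $\rho\ge0$ and $a=1/(1+\rho)$. Then $\Phi$ is regularly varying with index $\rho$ if and only if $K$ is regularly varying at $0$ with index $a$. In that case $nK\big(z/(n\Phi(n))\big)\to C_az^a$ for all $z>0$.
\end{lemma}

\begin{proof}
The string $y\mapsto x\theta\,\Phi(xy)$ corresponds to the function $z\mapsto xK(\theta z)$. If $\Phi$ is regularly varying, take $\theta=1/(x\Phi(x))$ and let $x\to\infty$. The strings converge to $y^\rho$, so $xK(\theta z)\to C_az^a$, which also gives the regular variation of $K$. If $K$ is regularly varying, choose $\theta=\theta(x)$ with $xK(\theta)=C_a$. Then $xK(\theta z)\to C_az^a$, so $x\theta\,\Phi(xy)\to y^\rho$ for all $y>0$.
\end{proof}

The step law is irrelevant as long as individual flights are small.

\begin{lemma}\label{lem-comp}
Let $e\in\R^d$ satisfy $e\cdot\Sigma e=2$, and set $G(\theta):=\E[e^{i\sqrt\theta\,e\cdot Y}]$. There are $r_0>0$ and a function $\omega$ with $\omega(0+)=0$ such that, whenever $x,\theta>0$ and $r:=\theta\max\{f_\ell:s_\ell\le x\}\le r_0$,
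\[
 \big|1-G(\theta)-\widetilde K(\theta)\big|\le\omega(r)\,\widetilde K(\theta)+\frac2x .
\]
\end{lemma}

\begin{proof}
Let $\chi(y):=\E[e^{i\sqrt y\,e\cdot\xi}]=1-y+o(y)$, so that $G(\theta)=E_0[\prod_{k<\tau}\chi(\theta f_{L_k})]$. For $0\le y\le r\le r_0$, both $|\chi(y)|$ and $(1+y)^{-1}$ are at most $e^{-y/2}$, and $|\chi(y)-(1+y)^{-1}|\le\omega_0(r)y$ with $\omega_0(0+)=0$. If the cycle stays in $\{\ell:s_\ell\le x\}$, telescoping gives
\[
 \Big|\prod_{k<\tau}\chi(\theta f_{L_k})-\prod_{k<\tau}\frac1{1+\theta f_{L_k}}\Big|
 \le\omega_0(r)\,\theta Z\,e^{-(\theta Z-r)/2}\le C\omega_0(r)\,(1\wedge\theta Z).
\]
A cycle reaches level $\ell\ge1$ with probability $1/s_\ell$, so it leaves this set with probability at most $1/x$. Now use \eqref{KZ}.
\end{proof}

\subsection{Conclusion}
Let $\Phi$ be regularly varying and $a=\alpha/2$. Its jumps are relatively negligible, that is, $\pi_\ell f_\ell=o(\Phi(s_\ell))$. By \eqref{pis}, $f_\ell=o(s_\ell\Phi(s_\ell))$. Hence $\max\{f_\ell:s_\ell\le Rn\}=o(b_n^2)$ for every $R>0$.

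Write $k\in\R^d\setminus\{0\}$ as $\sqrt z\,e$, with $z=k\cdot\Sigma k/2$. Apply Lemma \ref{lem-comp} with $\theta=z/b_n^2$ and $x=Rn$. Letting $n\to\infty$ and then $R\to\infty$, Lemma \ref{lem-kas} gives
\[
 n\big(1-\E[e^{ik\cdot Y/b_n}]\big)\longrightarrow C_a\,(k\cdot\Sigma k/2)^a .
\]
The first assertion of Theorem \ref{th-suff} follows from Lemma \ref{lem-clock}(b).

If $\rho=0$ the limit is Gaussian, so $n\P(|Y|>\eps b_n)\to0$ for all $\eps>0$. This holds for every step law. Applied to standard Gaussian steps, it gives $n\P(Z>\eps b_n^2)\to0$. Ottaviani's inequality, conditionally on $L$, yields
\[
 \P(D>2x)\le2\,\P(|Y|>x)+\P\big(Z\operatorname{Tr}\Sigma>x^2/2\big).
\]
Thus $n\P(D>\eps b_n)\to0$, and $\sup_{t\le t_0}|W_{nt}-S_{N(nt)}|/b_n\to0$ in probability. Since $J_1$ convergence to a continuous limit is locally uniform, the proof is complete. \qed

\section{Proofs of Theorem \ref{th-nec} and Corollary \ref{cor}}
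\label{sec-nec}

\subsection{Strategy of the proofs}
Assume that the step law is of Lee--Yang type and that a nondegenerate limit exists. Normalize the vector $e$ in Definition \ref{def-ly} by $e\cdot\Sigma e=2$, which means $\beta+\sum_j1/z_j=1$. Define $G(\theta)$ as in Lemma \ref{lem-comp}; it is the quantity $G$ in \eqref{defu} for $\chi_\ell=F(\theta f_\ell)$. For small $\theta>0$ let
\begin{equation}
 \Psi(\theta):=\frac{1-G(\theta)}{F(\theta f_0)} .
\end{equation}
By Lemma \ref{lem-clock}(c), $\Psi$ is regularly varying at $0$, with some index $a\in(0,1]$. We want to transfer this property to $K$. Lemma \ref{lem-comp} will do so once we know the following.

\begin{proposition}\label{prop-key}
For every $R>0$,
\[
 \lim_{\theta\to0}\ \theta\max\{f_\ell:s_\ell\le R/\Psi(\theta)\}=0 .
\]
\end{proposition}

To prove it, we suppose that a flight on some level remains macroscopic. We then study the characteristic function of the displacement accumulated, after that flight, until the walker returns to level $0$. Equation \eqref{volterra} continues its scaling limit analytically to a half-plane. Along the imaginary axis, the lower levels contribute only subexponential growth, while the removed flight contributes exponential decay.

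\subsection{Preliminary estimates}
The Lee--Yang property enters through the location of the zeros of $F$ and the bounds
\begin{align}
 &|F(z)|\le e^{|z|},\qquad|F(z)-1|\le|z|e^{|z|}&&(z\in\C),\label{F1}\\
 &|F(z)|\ge1,\qquad\ \ |1/F(z)-1|\le|z|&&(\Re z\le0).\label{F2}
\end{align}
The first three inequalities are immediate from \eqref{defF}. For the last, note that $|F'/F|\le\beta+\sum_j|z_j-z|^{-1}\le1$ when $\Re z\le0$, so that $|(1/F)'|\le1$ there. Moreover $F(-\kappa^2)=\E[\cosh(\kappa\,e\cdot\xi)]$ is increasing in $\kappa\ge0$, and
\begin{equation}\label{F3}
 F(-\kappa^2)\ge c\,e^{c\kappa}\qquad(\kappa\ge0).
\end{equation}

\begin{lemma}\label{lem-apriori}
For small $\theta$ we have $K(\theta)\le C\Psi(\theta)$. For every $R>0$,
\[
 \limsup_{\theta\to0}\ \frac{\theta\,\Phi(R/\Psi(\theta))}{\Psi(\theta)}<\infty .
\]
\end{lemma}

\begin{proof}
Given $L$, the variable $e\cdot Y$ has variance $2Z$ and fourth moment at most $CZ^2$. By the Paley--Zygmund inequality, $(e\cdot Y)^2\ge Z$ with conditional probability at least $c$. Using \eqref{KZ} and $1-(\sin y)/y\ge c(1\wedge y^2)$, we get
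\[
 \widetilde K(\theta)\le C\,\E\big[1\wedge\theta(e\cdot Y)^2\big]\le C\int_0^1\big(1-G(\theta v^2)\big)\,dv\le C\Psi(\theta).
\]
The last step uses Potter's bounds \cite[Thm.~1.5.6]{bgt}. Next let $x=R/\Psi(\theta)$. By regular variation, there is $z_0>0$ such that $xK(z_0\theta)\le1/2$ for all small $\theta$. Then \eqref{KPhi} gives $z_0\theta\,\Phi(x)\le1/x=\Psi(\theta)/R$.
\end{proof}

The next lemma bounds the growth of oscillating solutions, uniformly over changes in the singular part of a string.

\begin{lemma}\label{lem-osc}
Let $\nu$ be a finite measure on $[0,R]$ with absolutely continuous part $q(t)\,dt$, and let $\eps>0$. There is $C$ with the following property. For all $\kappa\ge1$, all measures $\nu'$ with $q\,dt\le\nu'\le\nu$, and all real $y_0,y_1$, the solution of
\begin{equation}\label{osc}
 y(t)=y_0+y_1t-\kappa^2\int_{[0,t]}(t-v)\,y(v)\,\nu'(dv)
\end{equation}
satisfies $|y(t)|\le Ce^{\eps\kappa}(|y_0|+|y_1|)$ on $[0,R]$.
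\end{lemma}

\begin{proof}
Let $\nu_s$ be the singular part of $\nu$. We first find a positive function $p\in C^1([0,R])$ with
\begin{equation}\label{weight}
 \int_0^R\frac{|q-p^2|}{p}\,dt+\int\frac{d\nu_s}{p}\le\eps .
\end{equation}
For $0<\eta<1$, let $p_0=1/\eta$ on a Lebesgue-null set carrying $\nu_s$, and let $p_0$ be $\sqrt q$ truncated to $[\eta,1/\eta]$ elsewhere. For $p_0$, the left side of \eqref{weight} is at most $\eta(R+\nu([0,R]))$. Take $\eta$ small, and approximate $p_0$ in $L^1(dt+\nu)$ by $C^1$ functions with values in $[\eta,1/\eta]$.

Now set $w:=y'+i\kappa py$, where $y'$ is the left derivative and $y'(0)=y_1$. Then
\[
 dw=i\kappa p\,w\,dt+\kappa^2y\,(p^2dt-d\nu')+i\kappa p'y\,dt,\qquad|y|\le\frac{|w|}{\kappa p}.
\]
The first term disappears upon multiplying $w$ by $\exp(-i\kappa\int_0^tp)$. Also $|p^2dt-\nu'|\le|p^2-q|\,dt+\nu_s$. Gronwall's inequality and \eqref{weight} give
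\[
 |w(t)|\le|w(0)|\exp\Big(\eps\kappa+\int_0^R\frac{|p'|}{p}\,dt\Big),
\]
and the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}
Suppose the statement is false. Then there are $\delta>0$, $\theta_n\to0$ and levels $\ell_n\ge1$ such that, with $x_n:=1/\Psi(\theta_n)$,
\[
 s_{\ell_n}\le Rx_n,\qquad\theta_nf_{\ell_n}\ge\delta .
\]
For $0\le j\le\ell_n$ define, omitting the dependence on $n$,
\[
 t_j:=s_j/x_n\in[0,R],\qquad r_j:=\theta_nf_j,\qquad\nu_j:=x_n\pi_jr_j .
\]
By Lemma \ref{lem-apriori}, $\sum_j\nu_j$ is bounded. By \eqref{pis}, $r_j\le t_j\nu_j$ for $j\ge1$, and $r_0\to0$. So there is a constant $Q$ with
\begin{equation}\label{Q}
 \sum_{j\le\ell_n}\nu_j\le Q,\qquad\sum_{j\le\ell_n}r_j\le Q .
\end{equation}
Passing to a subsequence, we assume that $\sum_{j<\ell_n}\nu_j\delta_{t_j}$ converges weakly to a measure $\nu$ on $[0,R]$.

\medskip

\noindent\emph{Step 1: fundamental solutions.} For $z\in\C$ with all $F(zr_j)\ne0$, consider the equation
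\begin{equation}\label{resc}
 y(t)=y_0+y_1t+\sum_{j<\ell_n}(t-t_j)_+\,x_n\pi_j\Big(\frac1{F(zr_j)}-1\Big)y(t_j),\qquad t\in[0,R].
\end{equation}
Let $A_n(z)$ and $B_n(z)$ be the values $y(t_{\ell_n})$ for $(y_0,y_1)=(1,0)$ and $(0,1)$, respectively. By iteration,
\begin{equation}\label{series}
 A_n(z)=\sum_{p\ge0}\ \sum_{j_1<\dots<j_p<j_{p+1}=\ell_n}\ \prod_{i=1}^p(t_{j_{i+1}}-t_{j_i})\,x_n\pi_{j_i}\Big(\frac1{F(zr_{j_i})}-1\Big).
\end{equation}
The same formula holds for $B_n$, with the extra factor $t_{j_1}$.

For $z>0$, take $\chi_j=F(z\theta_nf_j)$ in \eqref{defu}. Then \eqref{volterra} says that $u_{\ell_n}=A_n(z)-\psi_n(z)B_n(z)$, where
\[
 \psi_n(z):=\Psi(\theta_nz)/\Psi(\theta_n)\longrightarrow z^a .
\]
Since $|Pu|\le1$, equation \eqref{markov} gives
\begin{equation}\label{divis}
 |A_n(z)-\psi_n(z)B_n(z)|\le|F(zr_{\ell_n})|\qquad(z>0).
\end{equation}

\medskip

\noindent\emph{Step 2: the limit function.} Let $\widehat A_n$ and $\widehat B_n$ be $A_n$ and $B_n$ multiplied by $\prod_{j<\ell_n}F(zr_j)$, and let $\Pi_n(z):=\prod_{j\le\ell_n}F(zr_j)$. Each index occurs at most once in a term of \eqref{series}, so $\widehat A_n$ and $\widehat B_n$ are entire. By \eqref{F1} and \eqref{Q},
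\[
 |\widehat A_n(z)|\le e^{Q|z|}\prod_{j<\ell_n}(1+R|z|\nu_j)\le e^{Q(1+R)|z|}.
\]
The same bound, multiplied by $R$, holds for $\widehat B_n$, and $|\Pi_n(z)|\le e^{Q|z|}$. By Montel's theorem, along a subsequence these functions converge locally uniformly to entire functions $\widehat A,\widehat B,\Pi$ of exponential type. We have $\widehat A(0)=\Pi(0)=1$. By Hurwitz's theorem, all the zeros of $\Pi$ are real and positive.

Multiply \eqref{divis} by $|\prod_{j<\ell_n}F(zr_j)|$. The resulting inequality extends by continuity to the zeros of this product. In the limit,
\[
 |\widehat A(z)-z^a\widehat B(z)|\le|\Pi(z)|\qquad(z>0).
\]
Consequently the function
\begin{equation}
 h(k):=\frac{\widehat A(k^2)-k^{2a}\widehat B(k^2)}{\Pi(k^2)}
\end{equation}
has only removable singularities in $\Re k>0$. It is holomorphic there and continuous on $\Re k\ge0$, and
\begin{equation}\label{hreal}
 h(0)=1,\qquad|h(k)|\le1\quad(k>0).
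\end{equation}
When $\Re k^2\le0$ we also have
\begin{equation}\label{hlim}
 h(k)=\lim_{n\to\infty}\frac{A_n(k^2)-k^{2a}B_n(k^2)}{F(k^2r_{\ell_n})}.
\end{equation}

\medskip

\noindent\emph{Step 3: $h$ has exponential type.} Let $\Re z\le0$. By \eqref{F2}, $x_n\pi_j|1/F(zr_j)-1|\le|z|\nu_j$. In \eqref{series}, the product of the $p$ gaps is at most $R^p/p!$, and $\sum\nu_{j_1}\cdots\nu_{j_p}\le Q^p/p!$. Hence
\begin{equation}\label{half}
 |A_n(z)|\le\sum_{p\ge0}\frac{(RQ|z|)^p}{(p!)^2}\le e^{2\sqrt{RQ|z|}},\qquad|B_n(z)|\le Re^{2\sqrt{RQ|z|}}.
\end{equation}
By \eqref{hlim} and \eqref{F2}, $|h(k)|\le Ce^{C|k|}$ for $\pi/4\le|\arg k|\le\pi/2$.

It remains to treat the two sectors $0\le\pm\arg k\le\pi/4$. By \eqref{hreal} and the bound just proved, $h(k)e^{-C'k}$ is bounded on their sides if $C'$ is large. Since $\Pi$ has order at most $1$, we have $|\Pi(z)|\ge\exp(-|z|^{5/4})$ on circles of arbitrarily large radius \cite[\S8.7]{tit}. So $|h(k)|\le\exp(|k|^3)$ on arcs of arbitrarily large radius. The sectors have opening $\pi/4$ and $3<4$, so the Phragm\'en--Lindel\"of theorem applies (its proof \cite[\S5.6]{tit} needs the growth bound only on such arcs). We conclude that
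\begin{equation}\label{exptype}
 |h(k)|\le Ce^{C|k|}\qquad(\Re k\ge0).
\end{equation}

\medskip

\noindent\emph{Step 4: $h$ decays on the imaginary axis.} Fix $\kappa\ge1$. For $z=-\kappa^2$, equation \eqref{resc} is \eqref{osc} with the measure
\[
 \nu'_n:=\sum_{j<\ell_n}g(\kappa^2r_j)\,\nu_j\,\delta_{t_j},\qquad g(y):=\frac{1-1/F(-y)}{y}.
\]
Here $0<g\le1$ by \eqref{F2}, and $g(0+)=1$. Along a further subsequence, which may depend on $\kappa$, the measures $\nu_n'$ converge weakly to some $\nu'\le\nu$.

For $\eta>0$, at most $Q/\eta$ indices have $r_j>\eta$, by \eqref{Q}. In the limit they contribute only finitely many atoms. So $\nu'$ dominates the nonatomic part of $\nu$ multiplied by $\inf_{0<y\le\kappa^2\eta}g(y)$. Letting $\eta\to0$, we see that $\nu'$ dominates the absolutely continuous part of $\nu$.

The solutions of \eqref{resc} are uniformly bounded, as in \eqref{half}, and hence uniformly Lipschitz on $[0,R]$. Their uniform limit points solve \eqref{osc} with the measure $\nu'$. Lemma \ref{lem-osc} therefore bounds the limit points of $A_n(-\kappa^2)$ and $B_n(-\kappa^2)$, along this subsequence, by $C_\eps e^{\eps\kappa}$. Here $\eps>0$ is arbitrary and $C_\eps$ does not depend on $\kappa$.

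On the other hand, $F(-\kappa^2r_{\ell_n})\ge F(-\kappa^2\delta)\ge ce^{c\sqrt\delta\,\kappa}$ by \eqref{F3}. Taking $\eps$ small in \eqref{hlim}, we obtain
\begin{equation}\label{decay}
 |h(\pm i\kappa)|\le Ce^{-c\kappa}\qquad(\kappa\ge0).
\end{equation}

\medskip

\noindent\emph{Step 5: contradiction.} By \eqref{hreal}, \eqref{exptype}, \eqref{decay} and the Phragm\'en--Lindel\"of theorem in the two quadrants, $h$ is bounded on $\Re k\ge0$. A bounded holomorphic function in a half-plane which is not identically zero has a finite logarithmic integral \cite[Ch.~III]{koo}:
\[
 \int_\R\frac{\log|h(i\kappa)|}{1+\kappa^2}\,d\kappa>-\infty .
\]
This is incompatible with \eqref{decay}. So $h\equiv0$, which contradicts $h(0)=1$. \qed

\subsection{Final arguments}

\begin{proof}[Proof of Theorem \ref{th-nec}]
Sufficiency follows from Theorem \ref{th-suff}. For necessity, apply Lemma \ref{lem-comp} with $x=R/\Psi(\theta)$. By Proposition \ref{prop-key} and the first bound of Lemma \ref{lem-apriori},
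\[
 \limsup_{\theta\to0}\frac{|1-G(\theta)-\widetilde K(\theta)|}{\Psi(\theta)}\le\frac2R .
\]
Since $R$ is arbitrary, $K(\theta)\sim\Psi(\theta)$ as $\theta\to0$. So $K$ is regularly varying with index $a\in(0,1]$. By Lemma \ref{lem-kas}, $\Phi$ is regularly varying.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $(s_{\ell+1}-s_\ell)/(s_\ell-s_{\ell-1})=\pdown_\ell/\pup_\ell$. Hence there is $\lambda>1$ with $s_{\ell+1}>\lambda s_\ell$ for all large $\ell$, and then $\Phi(\lambda s_\ell)=\Phi(s_\ell)$. So $\Phi$ can be regularly varying only with index $0$, in which case its jumps satisfy \eqref{jumps}. Conversely, an interval $[x,2x]$ contains a bounded number of the points $s_\ell$, so \eqref{jumps} implies $\Phi(2x)/\Phi(x)\to1$. Now apply Theorems \ref{th-suff} and \ref{th-nec} and the convergence of types theorem.
\end{proof}

\section{The step law can cancel the lattice effect}
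\label{sec-ex}

In this section we prove Theorem \ref{th-ex}. We work on the network \eqref{expnet}, and write $\pup,\pdown$ for the transition probabilities at the levels $\ell\ge1$. Consider the Bessel equation
\begin{equation}\label{bessel}
 v''(r)+\frac{1-\alpha}{r}\,v'(r)=\theta\,v(r)\qquad(r>0).
\end{equation}
Its restriction to the points $r=\Lambda^\ell$ is a three-term recursion. We shall bring that recursion to the form \eqref{markov} by a change of unknown, and check that the resulting multiplier is a characteristic function.

For $0<x<y$, let $\lambda_1(x,y)<\lambda_2(x,y)<\cdots$ be the Dirichlet eigenvalues of $v\mapsto-v''-(1-\alpha)v'/r$ on $(x,y)$. This is a regular Sturm--Liouville problem. The eigenvalues are positive, $\lambda_i(x,y)\sim(\pi i/(y-x))^2$, and $\lambda_i(\mu x,\mu y)=\mu^{-2}\lambda_i(x,y)$ for $\mu>0$. For $\theta\ge0$ define
\begin{gather}
 I(\theta):=\prod_i\Big(1+\frac\theta{\lambda_i(1,\Lambda)}\Big),\qquad
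 J(\theta):=\prod_i\Big(1+\frac\theta{\lambda_i(\Lambda^{-1},\Lambda)}\Big),\\
 \gamma(\theta):=\prod_{j\ge1}I(\Lambda^{-2j}\theta)^{(-1)^{j-1}},\qquad
 \chi(\theta):=\frac{I(\theta)\,I(\Lambda^{-2}\theta)}{J(\theta)\,\gamma(\theta)^2}.
\end{gather}
The alternating product converges because $\log I(\theta)=O(\theta)$. Since $I$ is increasing, $\gamma\ge1$. Also $\gamma(\theta)=1+O(\theta)$ and $\chi(\theta)=1+O(\theta)$ as $\theta\to0$, and
\begin{equation}\label{gauge}
 \gamma(\theta)\,\gamma(\Lambda^2\theta)=I(\theta).
\end{equation}

\begin{lemma}\label{lem-id}
There is a positive, infinitely divisible random variable $\Theta$, with a finite exponential moment, such that $\chi(\theta)=\E[e^{-\theta\Theta}]$. Moreover $\chi(\theta)\le Ce^{-c\sqrt\theta}$.
\end{lemma}

\begin{proof}
Let $\vartheta(t):=\sum_ie^{-t\lambda_i(1,\Lambda)}$ and $\widetilde\vartheta(t):=\sum_ie^{-t\lambda_i(\Lambda^{-1},\Lambda)}$. From the identity $\log(1+\theta/\lambda)=\int_0^\infty(1-e^{-\theta t})e^{-\lambda t}\,dt/t$ we get
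\[
 -\log\chi(\theta)=\int_0^\infty(1-e^{-\theta t})\,n(t)\,\frac{dt}t,
\]
where
\[
 n(t):=\big[\widetilde\vartheta(t)-\vartheta(t)-\vartheta(\Lambda^2t)\big]+2\sum_{j\ge1}(-1)^{j-1}\vartheta(\Lambda^{2j}t).
\]
Imposing a Dirichlet condition at $r=1$ splits $(\Lambda^{-1},\Lambda)$ into two intervals, with heat traces $\vartheta(\Lambda^2t)$ and $\vartheta(t)$. By the min-max principle this can only raise the eigenvalues, so the bracket is nonnegative. The series is alternating with decreasing terms. Therefore
\[
 2\big(\vartheta(\Lambda^2t)-\vartheta(\Lambda^4t)\big)\le n(t)\le\widetilde\vartheta(t).
\]
By the eigenvalue asymptotics, $0\le n(t)\le Ct^{-1/2}e^{-ct}$ for all $t>0$, and $n(t)\ge ct^{-1/2}$ for small $t$. So $n(t)\,dt/t$ is the L\'evy measure of a subordinator. Its value at time $1$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ex}]
Let $\xi:=\sqrt{2\Theta}\,\mathcal N$, where $\mathcal N$ is an independent standard Gaussian vector. Then $\E[e^{ik\cdot\xi}]=\chi(|k|^2)$. By Lemma \ref{lem-id}, $\xi$ has a smooth density and a finite exponential moment.

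Let $v_1,v_2$ be solutions of \eqref{bessel} whose Wronskian, with respect to the variable $r^\alpha$, equals $1$. Put $\Delta(x,y):=v_1(x)v_2(y)-v_2(x)v_1(y)$. This is the value at $y$ of the solution with $v(x)=0$ and $dv/d(r^\alpha)=1$ at $x$. As a function of $\theta$ it is entire of order $1/2$, with simple zeros at the points $-\lambda_i(x,y)$. Hadamard's theorem gives
\[
 \Delta(x,y)=(y^\alpha-x^\alpha)\prod_i\Big(1+\frac\theta{\lambda_i(x,y)}\Big).
\]
Every solution $v$ of \eqref{bessel} satisfies
\[
 \Delta(x,z)\,v(y)=\Delta(y,z)\,v(x)+\Delta(x,y)\,v(z).
\]
Fix $\theta>0$, set $\theta_\ell:=\Lambda^{2\ell}\theta$, and take $(x,y,z)=(\Lambda^{\ell-1},\Lambda^\ell,\Lambda^{\ell+1})$. Since $(z^\alpha-y^\alpha)/(z^\alpha-x^\alpha)=\pdown$, the last identity becomes
\begin{equation}\label{three}
 J(\theta_\ell)\,v(\Lambda^\ell)=\pdown I(\theta_\ell)\,v(\Lambda^{\ell-1})+\pup I(\theta_{\ell-1})\,v(\Lambda^{\ell+1}).
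\end{equation}
Let $\gamma_\ell:=\gamma(\theta_\ell)$ and $w_\ell:=v(\Lambda^\ell)/\gamma_\ell$. By \eqref{gauge}, $I(\theta_\ell)=\gamma_\ell\gamma_{\ell+1}$, and so $\chi(\theta_\ell)=\gamma_{\ell-1}\gamma_{\ell+1}/J(\theta_\ell)$. Hence \eqref{three} reads
\begin{equation}\label{wrec}
 w_\ell=\chi(\theta_\ell)\,\big(\pdown w_{\ell-1}+\pup w_{\ell+1}\big)\qquad(\ell\ge1).
\end{equation}

We choose for $v$ the bounded solution with $v(0+)=1$. It is $v(r)=\phi(\sqrt\theta\,r)$, where $\phi(r)$ is a multiple of $r^{\alpha/2}$ times the Macdonald function of order $\alpha/2$. It is positive, and
\[
 \phi(r)=1-c_\alpha r^\alpha+O(r^2)\quad(r\to0),\qquad c_\alpha:=\frac{\Gamma(1-\alpha/2)}{2^\alpha\,\Gamma(1+\alpha/2)} .
\]
As $\gamma\ge1$, the sequence $w$ is bounded. By \eqref{wrec} and optional stopping, $w_1=w_0\,E_1[\prod_{j<\tau}\chi(\theta_{L_j})]$. Since $\pup_0=1$, taking $\theta=|k|^2$ gives the exact formula
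\[
 \E\big[e^{ik\cdot Y}\big]=\chi(\theta)\,\frac{w_1}{w_0}
 =\frac{\chi(|k|^2)\,\gamma(|k|^2)}{\gamma(\Lambda^2|k|^2)}\cdot\frac{\phi(\Lambda|k|)}{\phi(|k|)} .
\]
The first fraction is $1+O(|k|^2)$. Therefore
\[
 n\big(1-\E[e^{ik\cdot Y/n^{1/\alpha}}]\big)\longrightarrow c_\alpha(\Lambda^\alpha-1)\,|k|^\alpha,
\]
and Lemma \ref{lem-clock}(b) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bfgh} \textsc{G.~Ben Arous, A.~Fribergh, N.~Gantert, A.~Hammond}, \emph{Biased random walks on Galton--Watson trees with leaves}, Ann. Probab. \textbf{40} (2012), 280--338.

\bibitem{ben} \textsc{C.~Bennewitz}, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{bet} \textsc{L.~B\'ethencourt}, \emph{Stable limit theorems for additive functionals of one-dimensional diffusion processes}, arXiv:2104.06027.

\bibitem{blp} \textsc{A.~Bianchi, M.~Lenci, F.~P\`ene}, \emph{Limit theorems and lack thereof for a multilayer random walk mimicking human mobility}, arXiv:2503.01503.

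\bibitem{bgt} \textsc{N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels}, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{ft} \textsc{N.~Fournier, C.~Tardif}, \emph{One dimensional critical kinetic Fokker--Planck equations, Bessel and stable processes}, Comm. Math. Phys. \textbf{381} (2021), 143--173.

\bibitem{hmw} \textsc{O.~Hryniv, M.~V.~Menshikov, A.~R.~Wade}, \emph{Excursions and path functionals for stochastic processes with asymptotically zero drifts}, Stochastic Process. Appl. \textbf{123} (2013), 1891--1921.

\bibitem{il} \textsc{I.~A.~Ibragimov, Yu.~V.~Linnik}, \emph{Independent and stationary sequences of random variables}, Wolters-Noordhoff, 1971.

\bibitem{jko} \textsc{M.~Jara, T.~Komorowski, S.~Olla}, \emph{Limit theorems for additive functionals of a Markov chain}, Ann. Appl. Probab. \textbf{19} (2009), 2270--2300.

\bibitem{kal} \textsc{O.~Kallenberg}, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

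\bibitem{kas} \textsc{Y.~Kasahara}, \emph{Spectral theory of generalized second order differential operators and its applications to Markov processes}, Japan. J. Math. \textbf{1} (1975), 67--84.

\bibitem{koo} \textsc{P.~Koosis}, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{kw} \textsc{S.~Kotani, S.~Watanabe}, \emph{Krein's spectral theory of strings and generalized diffusion processes}, in: Functional analysis in Markov processes, Lecture Notes in Math. \textbf{923}, Springer, 1982, 235--259.

\bibitem{mo} \textsc{S.~A.~Molchanov, E.~Ostrovskii}, \emph{Symmetric stable processes as traces of degenerate diffusion processes}, Theory Probab. Appl. \textbf{14} (1969), 128--131.

\bibitem{new} \textsc{C.~M.~Newman}, \emph{Inequalities for Ising models and field theories which obey the Lee--Yang theorem}, Comm. Math. Phys. \textbf{41} (1975), 1--9.

\bibitem{tit} \textsc{E.~C.~Titchmarsh}, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

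\end{thebibliography}

\end{document}
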